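\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\drm}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Penrose-type singularity theorems for quantum energy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether Penrose's singularity theorem survives if the null energy condition is replaced by quantum energy inequalities along timelike geodesics. These include the worldline form of the double smeared null energy condition. For a single trapped surface the answer is no: we construct asymptotically flat, causally complete spacetimes that contain a fixed trapped sphere and satisfy the inequalities with arbitrarily small constants. In contrast, we prove that a sufficiently trapped region of infinite width forces incompleteness. For finite width we obtain either incompleteness or a time dilation that diverges in the classical limit. No ultraviolet cutoff and no assumption on averages along null geodesics is needed.
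\end{abstract}

\section{Introduction}
A central topic in Lorentzian geometry is the derivation of geodesic incompleteness from lower bounds on the Ricci curvature. Let $M=(M^n,g)$, $n\geq3$, be a smooth connected globally hyperbolic spacetime of signature $(-,+,\dots,+)$. The two classical assumptions are the strong energy condition
\begin{equation}\label{SEC}
\Ric(U,U)\geq0\quad\text{for all timelike }U
\end{equation}
and the null energy condition
\begin{equation}\label{NEC}
\Ric(Y,Y)\geq0\quad\text{for all null }Y.
\end{equation}
Hawking \cite{Haw66} deduced incompleteness from \eqref{SEC} and a uniformly contracting Cauchy hypersurface. Penrose \cite{Pen65} deduced it from \eqref{NEC}, a non-compact Cauchy hypersurface, and a compact trapped surface.\\

Quantum fields violate all pointwise energy conditions \cite{EGJ65}. Singularity theorems under averaged conditions go back to \cite{Tip78,Bor87,Rom88}. The bounds that quantum field theory provides on finite scales are the quantum energy inequalities initiated by Ford \cite{For78}, and Fewster and Galloway \cite{FG11} first used hypotheses modeled on them. For a timelike geodesic $\gamma$ parametrized by proper time $\tau$, the counterpart of \eqref{SEC} is
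\begin{equation}\label{QSEI}
\int\Ric(\dot\gamma,\dot\gamma)f^2\,\drm\tau\geq-Q_m\Vert f^{(m)}\Vert_2^2-Q_0\Vert f\Vert_2^2,\qquad f\in C_c^\infty .
\end{equation}
Here $m\geq2$ is an integer and $Q_0,Q_m\geq0$. For a free scalar field in even dimension, $m=n/2$ and $Q_m$ is proportional to Planck's constant. Fewster and Kontou obtained semiclassical versions of Hawking's theorem from \eqref{QSEI} in \cite{FK20,FK22}.\\

For Penrose's theorem there is an obstruction. Fewster and Roman \cite{FR03} proved that in four-dimensional Minkowski space no such inequality holds along null geodesics. They showed that the null energy does obey one along \emph{timelike} geodesics. Its geometric form is
\begin{equation}\label{QNEI}
\int\Ric(Y,Y)f^2\,\drm\tau\geq-g(\dot\gamma,Y)^2\left(Q_m\Vert f^{(m)}\Vert_2^2+Q_0\Vert f\Vert_2^2\right),\qquad f\in C_c^\infty,
\end{equation}
where $Y$ is any parallel null vector field along $\gamma$. We say that $M$ satisfies \eqref{QSEI} or \eqref{QNEI} if the inequality holds along all timelike geodesics, with the same constants.

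The Penrose-type theorems in \cite{FG11,FK20,FKK22} assume bounds along null geodesics. The bound used in \cite{FKK22} is the smeared null energy condition of \cite{FrK18}, which depends on an ultraviolet cutoff. A different line of work replaces energy conditions by entropy conditions, see e.g.\ \cite{Wal13,EN26}. To remove the cutoff, Fliss, Freivogel, and Kontou introduced the double smeared null energy condition (DSNEC) \cite{FF21,FFK23}. For massless fields in even-dimensional Minkowski space it is equivalent to the worldline inequality behind \eqref{QNEI}, see Section~\ref{sec:prelim}, and we take \eqref{QNEI} as its meaning on a curved spacetime. Whether the DSNEC yields a Penrose-type theorem is raised in \cite{KFK21,FFK23,GKOS25} and is listed as unsolved in the recent survey \cite{Fli26}.\\

In this paper we answer this question for \eqref{QSEI} and \eqref{QNEI}. The answer depends on the width of the trapped region, a quantity which plays no role classically.

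Let $\Sigma$ be a smooth spacelike Cauchy hypersurface. Let $S\neq\emptyset$ be a compact hypersurface of $\Sigma$ which bounds a closed domain $K\subset\Sigma$ such that $\Sigma\setminus K$ is not relatively compact. Denote by $L$ a future null normal field of $S$ pointing out of $K$.

\begin{definition}\label{def:collar}
A \emph{collar of width} $X\in(0,\infty]$ is a closed subset $W\subset J^+(\Sigma)$ which is a smooth spacelike hypersurface with boundary, together with a proper smooth function $x\colon W\to[0,\infty)$ such that
\[
x\leq X,\quad\vert\nabla x\vert=1,\quad x^{-1}(0)=S,\quad\partial W=x^{-1}(\{0,X\}),\quad g(\nabla x,L)>0\text{ on }S.
\]
Let $\nu$ be the future unit normal of $W$. For $\mu>0$ and $p\in W$ put
\[
\Phi(s,p)=\gamma_p(s):=\exp_p\left(s\left(\nabla x+\sqrt{1+\mu^2}\,\nu\right)\right),\qquad\theta:=\partial_s\log\vert\det\drm\Phi\vert .
\]
For $\beta,\ell_0>0$, the collar is \emph{$(\beta,\ell_0,\mu)$-trapped} if on $[0,\ell_0]\times W$ the map $\Phi$ is defined, $\drm\Phi$ is invertible, and $\theta\leq-\beta$.
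\end{definition}

The geodesics $\gamma_p$ are timelike with proper time $\mu s$, and $\theta$ is their expansion. As $\mu\to0$, $\theta$ tends to the outward null expansion of the level sets of $x$. The amount of trapping we need is
\begin{equation}\label{threshold}
\beta>c_m\left(\frac{n-1}{\ell}+\frac{Q_m}{\mu^{2m-2}\ell_0^{2m-1}}+Q_0\mu^2\ell\right)\quad\text{for some }\ell\geq2\ell_0,
\end{equation}
where $c_m$ is the explicit constant in \eqref{cm}, and $c_2=24$.

\begin{thm}\label{thm:infinite}
Suppose that $M$ satisfies \eqref{QSEI} and that $S$ has a $(\beta,\ell_0,\mu)$-trapped collar of infinite width for which \eqref{threshold} holds. Then $M$ is future timelike incomplete. More precisely, some $\gamma_p$ with $x(p)\leq\mu^2\ell$ cannot be extended to $[0,\ell]$.

The same holds if $M$ satisfies \eqref{QNEI} and $\Scal\leq\Lambda$ for some $\Lambda\geq0$, provided $Q_0$ is replaced by $Q_0+\Lambda/n$ in \eqref{threshold}.
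\end{thm}

\begin{remark}
The theorem applies to black holes whose trapped region persists. Let $n=4$, $m=2$. Suppose that $M$ contains the part $\{\mathsf m/2\leq r\leq\mathsf m,\ t\geq0\}$ of the Schwarzschild interior of mass $\mathsf m$, and that $\{r=\mathsf m,\ t\geq0\}$ is a collar with $x=t$. Then $(\drm r/\drm s)^2=1+\mu^2(2\mathsf m/r-1)$ and $\theta=r^{-2}\partial_r(r^2\,\drm r/\drm s)\leq-2/r$. So the collar is $(2/\mathsf m,\mathsf m/4,\mu)$-trapped for all $\mu\leq1$. With $\ell=72\mathsf m$ and $\mu=64\sqrt{Q_2}/\mathsf m$, condition \eqref{threshold} holds whenever
\[
0<64\sqrt{Q_2}\leq\mathsf m\quad\text{and}\quad Q_0Q_2\leq10^{-8}.
\]
The bound on $Q_0$ does not depend on $\mathsf m$. Thus the permitted violation of \eqref{SEC} may be far larger than the curvature of the black hole.
\end{remark}

Let $d(p,q)$ denote the time separation, and put $d(W,q):=\sup_{p\in W}d(p,q)$. For collars of finite width we obtain a dichotomy.

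\begin{thm}\label{thm:finite}
Make the assumptions of Theorem~\ref{thm:infinite}, but let the collar have width $X<\infty$. Then there is $p\in W$ with $x(p)\leq\mu^2\ell$ such that one of the following holds.
\begin{enumerate}[(i)]
\item $\gamma_p$ cannot be extended to $[0,\ell]$.
\item After proper time at most $\mu\ell$, $\gamma_p$ reaches a point $q$ with $d(W,q)=X/\mu$.
\end{enumerate}
\end{thm}

This applies to every trapped surface once $Q_m$ is small.

\begin{cor}\label{cor:classical}
Let $S$ have negative outward null expansion, and let $Q_0\geq0$. There are $C,T_0>0$, depending only on $m$, $Q_0$, and the geometry of $M$ and $\Sigma$ near $S$, with the following property. If $M$ satisfies \eqref{QSEI} with $Q_m=T^{2m-2}$ and $0<T\leq T_0$, then within proper time $CT$ some future timelike geodesic issuing from $\Sigma$ either ceases to exist or reaches a point $q$ with $d(\Sigma,q)\geq1/(CT)$.
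\end{cor}

In case (ii), two observers leave the trapped region and meet again, one having aged very little and the other very much. Our last result shows that this case does occur, so that Penrose's theorem in its original form fails.

\begin{thm}\label{thm:example}
Let $\Lambda>0$. There is a four-dimensional spacetime $M_0$, satisfying \eqref{NEC} and containing a sphere with both future null expansions negative, with the following property. For all $m\geq2$ and $Q_0,Q_m>0$, $M_0$ is isometric to an open subset of a spacetime $M$ such that
\begin{enumerate}[(i)]
\item $M$ is globally hyperbolic with Cauchy hypersurface $\RR^3$, and is a Schwarzschild exterior of positive mass outside a spatially compact set;
\item $M$ is timelike and null geodesically complete;
\item $M$ satisfies \eqref{QNEI} and $\Scal\leq\Lambda$, and it satisfies \eqref{QSEI} with the constants $Q_0+\Lambda/4$ and $Q_m$.
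\end{enumerate}
\end{thm}

\begin{remark}
The region $M_0$ does not depend on $Q_0$ and $Q_m$. Hence Penrose's theorem cannot be restored by requiring the null expansion to lie below a threshold which tends to zero with these constants, even if \eqref{NEC} is assumed near the surface. This is the form taken by the theorems for null averages in \cite{FK20,FKK22}.
\end{remark}

\begin{remark}
All our statements concern the geometric conditions \eqref{QSEI} and \eqref{QNEI}. On curved spacetimes these conditions are extrapolated from flat space, cf.\ the discussion in \cite{FK22}, and other extensions of the DSNEC are conceivable. We do not claim that the spacetimes in Theorem~\ref{thm:example} solve the semiclassical Einstein equation. They contain a thin shell whose curvature is very large when $Q_0$ and $Q_m$ are small.
\end{remark}

The paper is organized as follows. In Section~\ref{sec:incomplete} we prove Theorems~\ref{thm:infinite} and \ref{thm:finite}. Timelike incompleteness has recently been derived from trapped surfaces in \cite{BGG26} and \cite[Theorem~4.11]{Pre26}, under pointwise timelike Ricci bounds. Such bounds remain useful for geodesics arbitrarily close to the light cone, whereas \eqref{QSEI} degenerates there. We therefore produce maximizing geodesics with a prescribed boost by adding a penalty to the time separation. To these we apply a test function argument of the kind used in \cite{FG11,FK20}.

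In Section~\ref{sec:complete} we prove Theorem~\ref{thm:example}. The example is a ``bag of gold'' in Wheeler's sense, whose throat lies just outside a would-be horizon, as for the wormholes in \cite{DS07}. Ford and Roman \cite{FoR96} already tested throats with boosted observers and found that the negative energy of a macroscopic throat tends to be confined to a thin band. Our main task is to verify \eqref{QNEI} for all geodesics, null fields, and test functions.

\section{Incompleteness for wide trapped regions}\label{sec:incomplete}
\subsection{Preliminaries}\label{sec:prelim}
We first relate \eqref{QNEI} to the DSNEC. Consider a massless free field in Minkowski space of dimension $n=2m$, a timelike plane $\mathcal P$, and a null vector $Y$ tangent to $\mathcal P$. By Plancherel's theorem, the DSNEC \cite[Eq.~(49)]{FFK23} says that, with a constant $c(n)>0$,
\[
\int_{\mathcal P}\langle T(Y,Y)\rangle\,\varphi^2\geq-c(n)\,g(U,Y)^2\int_{\mathcal P}(\partial_U^m\varphi)^2
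\]
for all test functions $\varphi$ and all constant unit timelike vectors $U$ tangent to $\mathcal P$. Only derivatives along $U$ occur. Letting $\varphi^2$ concentrate on a line parallel to $U$ gives the corresponding inequality on that line, and integrating over such lines gives the converse. Einstein's equation turns the inequality on lines into \eqref{QNEI} with $Q_0=0$.

The next lemma reduces the second part of Theorem~\ref{thm:infinite} to the first.

\begin{lem}\label{lem:trace}
If $M$ satisfies \eqref{QNEI} and $\Scal\leq\Lambda$ with $\Lambda\geq0$, then it satisfies \eqref{QSEI} with the constants $Q_0+\Lambda/n$ and $Q_m$.
\end{lem}
\begin{proof}
Complete $\dot\gamma$ to a parallel orthonormal frame by $e_1,\dots,e_{n-1}$. Then
\[
n\Ric(\dot\gamma,\dot\gamma)+\Scal=\frac12\sum_{i=1}^{n-1}\sum_\pm\Ric(\dot\gamma\pm e_i,\dot\gamma\pm e_i),
\]
and \eqref{QNEI} applies to each term on the right.
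\end{proof}

We use the following standard consequences of global hyperbolicity, see \cite[Chapter~14]{ONe83}. The function $d$ is finite and continuous, it satisfies the reverse triangle inequality, and its positive values are attained by timelike geodesics. For compact $C\subset M$, the set $J^-(C)\cap J^+(\Sigma)$ is compact. Hence $d(W,\cdot)$ is continuous and $J^+(K)$ is closed. Finally, an inextendible causal curve leaves every compact set for good.

The causal part of Penrose's argument \cite{Pen65} gives the following.

\begin{lem}\label{lem:ray}
There is a future inextendible null geodesic $\sigma$ with $\sigma(0)\in S$ and $\sigma'(0)=L$ which does not meet $I^+(S)$.
\end{lem}
\begin{proof}
The set $\partial J^+(K)$ is a closed achronal topological hypersurface. It is the union of $K$ and a set $H$ which consists of initial segments of the geodesics $s\mapsto\exp_p(sL)$, $p\in S$. The projection of $\partial J^+(K)$ to $\Sigma$ along a timelike vector field is injective, so its image is open. If $\overline H$ were compact, the image would be the union of $K$ and a compact set. It would then be closed, hence equal to $\Sigma$, contrary to the assumption on $\Sigma\setminus K$.

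So there are points $\exp_{p_i}(s_iL)\in H$ without a convergent subsequence, and we may assume $p_i\to p_0$. Let $\sigma(s)=\exp_{p_0}(sL)$, with maximal domain $[0,s_\infty)$. Then $\liminf s_i\geq s_\infty$. Thus $\sigma$ stays in $\partial J^+(K)$, which is disjoint from $I^+(S)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:infinite} and \ref{thm:finite}}
Let $\chi$ be the polynomial with $\chi(0)=0$ and $\chi(1)=1$ whose derivative is proportional to $z^{m-1}(1-z)^{m-1}$. Set
\begin{equation}\label{cm}
c_m:=2\max\left(\int_0^1(\chi')^2,\ \int_0^1(\chi^{(m)})^2\right)\geq2 .
\end{equation}
By Lemma~\ref{lem:trace}, we may assume throughout that $M$ satisfies \eqref{QSEI}. We fix a $(\beta,\ell_0,\mu)$-trapped collar satisfying \eqref{threshold}.

Since $g(\partial_s\Phi,\partial_s\Phi)=-\mu^2$ is constant, the computation in the Gauss lemma gives
\begin{equation}\label{gauss}
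g(\partial_s\Phi,\drm\Phi(\,\cdot\,))=\drm x-\mu^2\drm s .
\end{equation}
So wherever $\drm\Phi$ is invertible, the geodesics are orthogonal to the level sets of $x-\mu^2s$, and Raychaudhuri's inequality holds:
\begin{equation}\label{raych}
\partial_s\theta+\frac{\theta^2}{n-1}+\Ric(\gamma_p',\gamma_p')\leq0 .
\end{equation}

\begin{lem}\label{lem:focus}
If $\gamma_p$ is defined on $[0,\ell]$, then $\drm\Phi$ is singular at $(s,p)$ for some $s\in(0,\ell]$.
\end{lem}
\begin{proof}
Suppose not. Let $f(s)=\chi(s/\ell_0)$ on $[0,\ell_0]$ and $f(s)=\chi((\ell-s)/(\ell-\ell_0))$ on $[\ell_0,\ell]$. Multiply \eqref{raych} by $f^2$ and integrate by parts:
\[
\int_0^\ell\Ric(\gamma_p',\gamma_p')f^2\,\drm s\leq\int_0^\ell\left(2\theta ff'-\frac{\theta^2f^2}{n-1}\right)\drm s\leq-\beta+(n-1)\int_{\ell_0}^\ell(f')^2\,\drm s .
\]
In the last step we used $2\theta ff'\leq-\beta(f^2)'$ on $[0,\ell_0]$ and completed the square on $[\ell_0,\ell]$.

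Since $f\in H_0^m(0,\ell)$, we may use it in \eqref{QSEI}. The substitution $\tau=\mu s$ gives
\[
\int_0^\ell\Ric(\gamma_p',\gamma_p')f^2\,\drm s\geq-\frac{Q_m}{\mu^{2m-2}}\int_0^\ell(f^{(m)})^2\,\drm s-Q_0\mu^2\ell .
\]
As $\ell-\ell_0\geq\ell/2\geq\ell_0$, we have $\int_{\ell_0}^\ell(f')^2\leq c_m/\ell$ and $\int_0^\ell(f^{(m)})^2\leq c_m\ell_0^{1-2m}$. This contradicts \eqref{threshold}.
\end{proof}

For $q\in M$, consider the penalized time separation
\[
G_q\colon W\to\RR,\qquad G_q(p):=\mu\,d(p,q)-x(p).
\]

\begin{lem}\label{lem:max}
Suppose that $G_q$ attains its maximum at $p\in W\setminus\partial W$ and that $d(p,q)>0$. Then $q=\gamma_p(s_q)$, where $s_q:=d(p,q)/\mu\leq\ell$.
\end{lem}
\begin{proof}
Let $U$ be the initial unit tangent of a maximizing geodesic from $p$ to $q$. The first variation formula gives $\mu\,g(U,\xi)=\drm x(\xi)$ for all $\xi\in T_pW$. Hence $\mu U=\nabla x+\sqrt{1+\mu^2}\,\nu$, and $q=\gamma_p(s_q)$.

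Fix $0<s_1<\min(s_q,\ell_0)$. Let $\mathcal H$ consist of the points $\Phi(s',p')$ with $p'$ close to $p$ and $\mu^2s'-x(p')=\mu^2s_1-x(p)$. By \eqref{gauss}, $\mathcal H$ is a spacelike hypersurface whose normal geodesics are the $\gamma_{p'}$. If $z=\Phi(s',p')\in\mathcal H\cap J^-(q)$, the reverse triangle inequality yields
\begin{align*}
\mu\,d(z,q)&\leq\mu\,d(p',q)-\mu^2s'=G_q(p')+x(p)-\mu^2s_1\\
&\leq G_q(p)+x(p)-\mu^2s_1=\mu^2(s_q-s_1).
\end{align*}
So $\gamma_p|_{[s_1,s_q]}$ is a longest curve from $\mathcal H$ to $q$. Such a geodesic has no focal point of $\mathcal H$ before its endpoint \cite[Chapter~10]{ONe83}. Thus $\drm\Phi$ is invertible at $(s,p)$ for all $s<s_q$, and Lemma~\ref{lem:focus} gives $s_q\leq\ell$.
\end{proof}

\begin{prop}\label{prop:ray}
Let $\sigma$ be as in Lemma~\ref{lem:ray}, and let $q=\sigma(s)$ with $s>0$. If $d(W,q)\leq X/\mu$, then $q\in\gamma_p([0,s_q])$ for some $s_q\leq\ell$ and some $p\in W$ with $x(p)\leq\mu^2\ell$.
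\end{prop}
\begin{proof}
We first show that $G_q$ is positive somewhere. Choose $s_1\in(0,s]$ so small that $\sigma([0,s_1])$ lies in a convex neighborhood of $p_0=\sigma(0)$, and put $q_1=\sigma(s_1)$. Let $p_t$ be the integral curve of $\nabla x$ starting at $p_0$, so that $x(p_t)=t$. The function $-g(\exp_{p_t}^{-1}q_1,\exp_{p_t}^{-1}q_1)$ vanishes at $t=0$, and its derivative there is $2s_1g(L,\nabla x)>0$. Hence $d(p_t,q)\geq d(p_t,q_1)\geq c\sqrt t$ for some $c>0$ and all small $t>0$. It follows that $G_q(p_t)>0$ for small $t>0$.

Outside the compact set $W\cap J^-(q)$ we have $G_q\leq0$. So $G_q$ attains a positive maximum at some $p$, and
\[
0\leq x(p)<\mu\,d(p,q)\leq X .
\]
In particular $d(p,q)>0$. Since $q\notin I^+(S)$, this gives $p\notin S$. Therefore $p\notin\partial W$, and Lemma~\ref{lem:max} shows $q=\gamma_p(s_q)$ with $s_q\leq\ell$. Finally, $x(p)<\mu\,d(p,q)=\mu^2s_q\leq\mu^2\ell$.
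\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:infinite} and \ref{thm:finite}]
Suppose that all $\gamma_p$ with $x(p)\leq\mu^2\ell$ are defined on $[0,\ell]$. Then
\[
\mathcal C:=\Phi\left([0,\ell]\times\{x\leq\mu^2\ell\}\right)
\]
is compact, so $\sigma$ leaves it. By Proposition~\ref{prop:ray}, $d(W,\sigma(s))>X/\mu$ for some $s$. For $X=\infty$ this is absurd, which proves Theorem~\ref{thm:infinite}.

Let $X<\infty$. Since $W\subset J^+(\Sigma)$, we have $d(W,\sigma(0))=0$. By continuity, $d(W,q)=X/\mu$ at some point $q$ of $\sigma$. Proposition~\ref{prop:ray} gives $q\in\mathcal C$, which is case (ii) of Theorem~\ref{thm:finite}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
Let $x$ be the distance from $S$ in $\overline{\Sigma\setminus K}$. Near $\{0\}\times S$, the function $\theta$ depends continuously on $\mu\geq0$. For $\mu=0$, its restriction to $\{0\}\times S$ is the outward null expansion. So there are $X,\beta,\ell_0,\mu_0>0$ such that $\{x\leq X\}$ is a $(\beta,\ell_0,\mu)$-trapped collar for all $\mu\in(0,\mu_0]$.

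Choose $\ell\geq2\ell_0$ and $C_1$ so large that, for $\mu=C_1T$, each of the first two terms on the right of \eqref{threshold} contributes less than $\beta/3$. For small $T$ the third term does too, and $\mu\leq\mu_0$. Now apply Theorem~\ref{thm:finite}.
\end{proof}

\section{Complete spacetimes with trapped surfaces}\label{sec:complete}
\subsection{The metric and estimates along its geodesics}
Our spacetimes are spherically symmetric, with radial coordinate $v$. The core $\{v<3\}$ contains the trapped sphere, and it has a small cap of large positive curvature at its center. Condition \eqref{NEC} fails only in the throat $\{4\leq v\leq5\}$. Between the core and the throat we place a steep gravitational potential. A timelike geodesic that climbs it must cross the core almost radially and almost at the speed of light. It therefore meets the cap very shortly before it meets the throat, and the cap compensates for the negative energy.

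We fix the following smooth functions once and for all.
\begin{itemize}
\item $r_0\colon(0,\infty)\to(0,\infty)$ equals $v/2$ on $(0,1]$, is concave on $(0,4]$, and is constant on $[5,\infty)$. Moreover, $\vert r_0'\vert\leq1/2$ and $r_0''(2)<0=r_0'(2)$.
\item $\psi$ is non-decreasing, with $\psi=0$ on $(0,4]$ and $\psi'=1$ on $[5,\infty)$. Let $A\geq1$ bound $(\vert r'\vert+\vert r''\vert)/r$ on $[3,5]$ for all $r=r_0+\epsilon\psi$ with $0\leq\epsilon\leq1$, and put $N:=20A$.
\item $k$ is convex, vanishes on $(0,3]$, and is positive on $(3,\infty)$. Moreover, $k''\geq3Nk'$ on $[3,5]$ and $k'=1$ on $[6,\infty)$. On $(3,5]$ one can take for $k'$ a small multiple of $\exp(3Nv-1/(v-3))$. Integration gives $k'\geq3Nk$ on $[3,5]$.
\item $\varrho$ is concave on $[0,\infty)$, with $\varrho(z)=\sin z$ for $z\leq1$ and $\varrho(z)=(z+z_0)/2$ for $z\geq2$, where $0<z_0\leq2$. This is possible since $\cos1>1/2$.
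\item $\Omega=\Omega(t,v)$ is positive, with $\partial_t\Omega(0,2)<0=\partial_v\Omega(0,2)$. The function $\Omega-1$ has compact support in $\{1<v<3,\ r_0''<0\}$. Its $C^2$-norm is small, as specified in the proof of Lemma~\ref{lem:metric}.
\end{itemize}
For small parameters $\delta,\epsilon>0$, put $z:=v/\delta-z_0$, $\kappa:=\epsilon^{-1}-\epsilon$, and
\[
r(v):=\begin{cases}\delta\varrho(z),&z_0\delta\leq v\leq1,\\ r_0(v)+\epsilon\psi(v),&v\geq1,\end{cases}
\qquad F:=r+\kappa k,\qquad h:=\frac Fr\geq1 .
\]
With the round metric $\drm\omega^2$ of $S^2$, the formula
\begin{equation}\label{metric}
g=\Omega^2\left(-h\,\drm t^2+h^{-1}\drm v^2+r^2\drm\omega^2\right)
\end{equation}
defines a smooth metric on $M=\RR\times\RR^3$, the center being $z=0$. The metric on the core does not depend on $\epsilon$.

In this section, $C$ denotes positive constants that depend only on the fixed functions. In particular, they do not depend on $\delta$ or $\epsilon$. We always assume that $\epsilon$ is sufficiently small in terms of $\delta$. For a future null vector $Y$, we write $e:=-g(Y,\partial_t)>0$.

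\begin{lem}\label{lem:metric}
The spacetime \eqref{metric} has properties (i) and (ii) of Theorem~\ref{thm:example}, and the sphere $\{t=0,\ v=2\}$ is trapped. The scalar curvature has an upper bound independent of $\epsilon$. For future null vectors $Y$,
\[
\Ric(Y,Y)\ \begin{cases}=2e^2/\delta^2&\text{if }z\leq1,\\ \geq0&\text{if }v\notin[4,5],\\ \geq-Ce^2&\text{if }v\in[4,5].\end{cases}
\]
\end{lem}
\begin{proof}
For $v\geq6$ we have $r'=\epsilon$ and $F'=1/\epsilon$. So $r-\epsilon^2F$ is a constant $2\mathsf m$ there, and it is positive for small $\epsilon$. In the coordinates $t/\epsilon$ and $r$, the metric is the Schwarzschild metric of mass $\mathsf m$. In particular $h$ is bounded, and the optical metric $h^{-2}\drm v^2+h^{-1}r^2\drm\omega^2$ is complete. Hence the level sets of $t$ are Cauchy hypersurfaces.

In each direction, an inextendible causal geodesic eventually avoids the support of $\Omega-1$. From then on $h\dot t$ is constant, so $\dot t$ is bounded. Since $t$ takes all real values on the geodesic, it is complete. The sphere is trapped because $(\partial_t\pm\partial_v)(\Omega r)<0$ at $(0,2)$.

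To compute the curvature, first let $\Omega=1$. The metric $g_B=-h\,\drm t^2+h^{-1}\drm v^2$ has Ricci tensor $-\frac12h''g_B$, and the Hessian of $v$ with respect to $g_B$ is $\frac12h'g_B$. Put $p:=\drm v(Y)$, and let $y$ be the length of the spherical component $Y^\perp$ of $Y$. Then
\begin{equation}\label{null}
e^2-p^2=hy^2 .
\end{equation}
The formulas for warped products \cite[Corollary~7.43]{ONe83} give
\[
\Ric(Y,Y)=-2\frac{r''}{r}p^2+Zy^2,\qquad Z=\frac{h''}{2}+\frac{1-h(r')^2-hrr''}{r^2},
\]
and, after inserting $h=1+\kappa k/r$,
\begin{align*}
2r^2Z&=2\left(1-(r')^2-rr''\right)+\kappa\left(rk''-2r'k'-3r''k\right),\\
r^2\Scal&=2-2(r')^2-4rr''-\kappa\left(rk''+2r'k'+3r''k\right).
\end{align*}
For $v\leq5$, the choice of $k$ ensures $rk''\geq2\vert r'\vert k'+3\vert r''\vert k$. For $v\leq4$ we also have $r''\leq0$ and $\vert r'\vert\leq1$. For $v\geq5$ we have $r'=\epsilon$ and $0\leq k'\leq1$, so that $2r^2Z\geq2(1-\epsilon^2-\kappa\epsilon)=0$ and $r^2\Scal\leq2$. Together with $p^2,y^2\leq e^2$, this proves the curvature bounds for $\Omega=1$.

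On the support of $\Omega-1$ these formulas give $\Ric(Y,Y)>0$, and the metric there does not depend on $\delta$ or $\epsilon$. We take $\Omega-1$ so small in $C^2$ that this inequality persists.
\end{proof}

From now on, let $\gamma\colon\RR\to M$ be a future directed unit speed timelike geodesic. Let $Y$ be a parallel null field along it with $g(\dot\gamma,Y)=-1$. The modulus $J$ of the angular momentum of $\gamma$ is constant. While $\gamma$ stays in $\{v\geq3\}$, the energy $E=-g(\dot\gamma,\partial_t)$ is constant too, and
\begin{equation}\label{radial}
\dot v^2=E^2-V(v),\qquad\ddot v=-\tfrac12V'(v),\qquad V:=h\left(1+J^2/r^2\right).
\end{equation}
Put $v_*:=3+1/N$ and $v_\epsilon:=5+\eta/\epsilon$, where $\eta:=r_0(5)k'(5)/100$.

\begin{lem}\label{lem:potential}
The functions $V$ and $h$ are non-decreasing on $[3,v_\epsilon]$. Moreover,
\begin{enumerate}[(i)]
\item $V'\geq NV$ on $[v_*,5]$, and $V\leq V(4)/2$ on $[3,v_*]$;
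\item $V'\geq20V\vert r'\vert/r$ and $V'\geq\kappa/C$ on $[v_*,v_\epsilon]$.
\end{enumerate}
\end{lem}
\begin{proof}
On $[3,4]$, $r$ decreases and $k$ increases, so $V$ is non-decreasing. On $[v_*,5]$ we have $h\geq\kappa/C\geq2$, and hence
\[
\frac{V'}{V}\geq\frac{h-1}{h}\left(\frac{k'}{k}-\frac{r'}{r}\right)-2A\geq\frac{3N-A}{2}-2A\geq N .
\]
This proves (i), as well as (ii) on $[v_*,5]$.

On $[5,v_\epsilon]$ we have $r'=\epsilon$, $r_0(5)\leq r\leq C$, $F'\geq\kappa k'(5)$, and $F\leq2\kappa\eta/\epsilon$. Therefore $3\epsilon F/r\leq\kappa k'(5)/2$. Since $V=F\,(r^{-1}+J^2r^{-3})$, we obtain
\[
V'\geq\left(F'-\frac{3\epsilon F}{r}\right)\frac VF\geq\frac{\kappa k'(5)}{2}\,\frac VF .
\]
The right-hand side is at least $25\epsilon V/r_0(5)$, and it is at least $\kappa/C$ because $V/F\geq1/r$. The statement on $h$ is the case $J=0$.
\end{proof}

An \emph{outgoing pass} is a maximal parameter interval $\Pi$ on which $3\leq v\leq5$ and $\dot v\geq0$, and which contains a point with $v\geq4$. \emph{Ingoing passes} are defined in the same way with $\dot v\leq0$. Every parameter with $v\in[4,5]$ belongs to a pass. We only treat outgoing passes. The ingoing ones are handled by reversing $t$ and $\tau$, since the estimates below do not use the sign of $\partial_t\Omega$.

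By Lemma~\ref{lem:potential}, an outgoing pass begins at a time $\tau^-$ with $v=3$ and $\dot v>0$. Its energy satisfies
\begin{equation}\label{fast}
E^2\geq V(4)\geq\kappa(1+J^2)/C .
\end{equation}
After the pass, $\gamma$ either continues outwards until $v=v_\epsilon$, or it turns around earlier and comes back to $v=3$ at a time $\tau^+$. In the second case we call the pass \emph{returning}. We write $e^\pm:=e(\tau^\pm)$.

\begin{lem}\label{lem:pass}
For every outgoing pass $\Pi$,
\[
\vert\Pi\vert\leq C/E,\qquad e^-\leq2E,\qquad\sup_\Pi e\leq C\left(e^-+\kappa/E\right).
\]
If $\Pi$ is returning, then also
\[
\tau^+-\tau^-\leq CE/\kappa,\qquad\sup_\Pi e\leq C\left(e^-+e^+\right).
\]
\end{lem}
\begin{proof}
Put $R:=\sqrt{V/(E^2-V)}$. By Lemma~\ref{lem:potential}(i), $R\leq1$ on $[3,v_*]$. On any subinterval of $[v_*,v_\epsilon]$ on which $V<E^2$,
\begin{equation}\label{pi}
\int R\,\frac{V'}{V}\,\drm v\leq\int_0^{E^2}\frac{\drm V}{\sqrt{V(E^2-V)}}=\pi .
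\end{equation}
Since $E/\vert\dot v\vert\leq1+R$, Lemma~\ref{lem:potential}(i) gives $\vert\Pi\vert\leq C/E$. On $[v_*,v_\epsilon]$ we have $\ddot v\leq-\kappa/C$ and $\vert\dot v\vert\leq E$. So a returning pass satisfies $\tau^+-\tau^-\leq C/E+CE/\kappa$, and this is at most $CE/\kappa$ by \eqref{fast}. At $v=3$ we have $h=1$. Hence $1=-g(\dot\gamma,Y)\geq e^-(E-\sqrt{E^2-1})$, which gives $e^-\leq2E$.

It remains to bound $e$. Put $a:=e+p$ and $b:=e-p$. By \eqref{null}, $a,b\geq0$ and $ab=hy^2$. On $\{v\geq3\}$, the equations of parallel transport give
\[
\dot e=\frac{h'}{2h}(\dot ve-Ep),\qquad\dot p=\frac{h'}{2h}(\dot vp-Ee)+\frac{hr'}{r}\,g(\dot\gamma^\perp,Y^\perp),
\]
that is,
\[
\dot a=-\frac{h'}{2h}(E-\dot v)a+\frac{hr'}{r}\,g(\dot\gamma^\perp,Y^\perp),\qquad
\dot b=\frac{h'}{2h}(E+\dot v)b-\frac{hr'}{r}\,g(\dot\gamma^\perp,Y^\perp).
\]
Moreover,
\begin{equation}\label{angular}
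h\,\vert g(\dot\gamma^\perp,Y^\perp)\vert\leq hyJ/r\leq\sqrt{Vab}.
\end{equation}
Put $c:=\vert r'\vert\sqrt V/(2r)$. As long as $3\leq v\leq v_\epsilon$ we have $h'\geq0$, so that $\dot a\leq2c\sqrt{ab}$ and $\dot b\geq-2c\sqrt{ab}$. For $\tau_1\leq\tau_2$ in such a period, it follows that
\begin{equation}\label{transport}
\sqrt{a(\tau_2)}\leq\sqrt{a(\tau_1)}+\int_{\tau_1}^{\tau_2}c\sqrt b,\qquad
\sqrt{b(\tau_1)}\leq\sqrt{b(\tau_2)}+\int_{\tau_1}^{\tau_2}c\sqrt a .
\end{equation}
If $v$ is also monotone during this period, then Lemma~\ref{lem:potential}(ii) and \eqref{pi} give
\[
\int c\,\drm\tau=\int\frac{\vert r'\vert}{2r}R\,\drm v\leq\frac{A}{2N}+\frac{\pi}{40}<\frac18 .
\]
For a returning pass, we take suprema over $[\tau^-,\tau^+]$ and obtain
\[
\sup\sqrt a\leq\sqrt{2e^-}+\tfrac14\sup\sqrt b,\qquad\sup\sqrt b\leq\sqrt{2e^+}+\tfrac14\sup\sqrt a .
\]
Since $2e=a+b$, this proves $\sup_\Pi e\leq C(e^-+e^+)$.

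For an arbitrary outgoing pass we use the normalization of $Y$. By \eqref{angular} and $V=(E+\dot v)(E-\dot v)$,
\[
2h=(E+\dot v)b+(E-\dot v)a-2h\,g(\dot\gamma^\perp,Y^\perp)\geq\left(\sqrt{(E+\dot v)b}-\sqrt{(E-\dot v)a}\right)^2 .
\]
On $\Pi$ we have $\dot v\geq0$ and $h\leq C\kappa$, so $\sqrt b\leq\sqrt a+C\sqrt{\kappa/E}$. By \eqref{transport}, $\sup_\Pi\sqrt a\leq\sqrt{2e^-}+\frac18\sup_\Pi\sqrt b$. These two inequalities give the remaining estimate.
\end{proof}

The next lemma provides the compensating positive energy.

\begin{lem}\label{lem:cap}
For every outgoing pass there is an interval $B^-\subset[\tau^--C/E,\tau^-]$ such that $\dot v>0$ from the beginning of $B^-$ to $\tau^-$. For every returning pass there is also an interval $B^+\subset[\tau^+,\tau^++C/E]$ such that $\dot v<0$ from $\tau^+$ to the end of $B^+$. They satisfy
\[
\vert B^\pm\vert\geq\frac{\delta}{CE}\qquad\text{and}\qquad(e^\pm)^2\leq C\delta^2\Ric(Y,Y)\ \text{ on }B^\pm .
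\]
\end{lem}
\begin{proof}
In the core, the function $\mathcal E(\tau)=-g(\dot\gamma,\partial_t)$ satisfies
\[
\dot{\mathcal E}=\partial_t\log\Omega,\qquad\Omega^4\dot v^2=\mathcal E^2-\Omega^2-J^2/r^2 .
\]
Follow $\gamma$ backwards from $\tau^-$, for at most unit time and as long as $z\geq1/2$. Then $\vert\mathcal E-E\vert\leq C$ and $r\geq\delta/C$. Since $\epsilon$ is small in terms of $\delta$, \eqref{fast} implies $E/C\leq\dot v\leq CE$. Hence $z=1/2$ is reached within time $C/E$. Let $B^-$ be the part of this period on which $1/2\leq z\leq1$. Its length is at least $\delta/(CE)$.

In the core, $\nabla\partial_t$ vanishes outside the support of $\Omega-1$, and it does not depend on $\delta$ or $\epsilon$ inside it. Thus $\vert\dot e\vert=\vert g(Y,\nabla_{\dot\gamma}\partial_t)\vert\leq CEe$, and $e\geq e^-/C$ on $B^-$. Now use Lemma~\ref{lem:metric}. The argument for $B^+$ is the same, going forwards from $\tau^+$.
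\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}}
Comparing the values of a test function in the throat and in the cap produces an error involving its first derivative. We control it by the following lemma. We write $\Vert f\Vert_{H^2}^2=\Vert f\Vert_2^2+\Vert f'\Vert_2^2+\Vert f''\Vert_2^2$.

\begin{lem}\label{lem:interpolation}
For every $\zeta>0$ there is $K_\zeta\geq1$ such that, for all measurable $w\colon\RR\to[0,1]$ and all $f\in C_c^\infty(\RR)$,
\[
\int w\,(f')^2\leq K_\zeta\int wf^2+\zeta\Vert f\Vert_{H^2}^2 .
\]
\end{lem}
\begin{proof}
By the layer cake formula, we may assume that $w$ is the indicator function of a set $D$. Divide $\RR$ into intervals of length $l=\sqrt{\zeta/2}$. It suffices to prove the inequality on each such interval $I$.

There is a constant $C_l$ with $\sup_I(f')^2\leq C_l\Vert f\Vert_{H^2(I)}^2$. This settles the case $\vert D\cap I\vert\leq u:=\zeta/C_l$. Otherwise, by Chebyshev's inequality, $f^2\leq\frac2u\int_{D\cap I}f^2$ on a subset of $I$ of measure greater than $u/2$. This subset contains two points at distance at least $u/2$. By the mean value theorem, $(f')^2\leq32u^{-3}\int_{D\cap I}f^2$ somewhere in $I$. Hence
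\[
\int_I(f')^2\leq64\,l\,u^{-3}\int_{D\cap I}f^2+2l^2\int_I(f'')^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\zeta>0$, and put $d_0:=K_\zeta^{-1/2}\leq1$. We now take $\epsilon$ small in terms of both $\delta$ and $d_0$. Let $f\in C_c^\infty(\RR)$, and set
\[
\mathcal R:=\int\max\left(\Ric(Y,Y),0\right)f^2\,\drm\tau .
\]
We claim that the sum over all outgoing passes satisfies
\begin{equation}\label{claim}
\sum_\Pi\int_\Pi e^2f^2\leq C\delta\,\mathcal R+C\left(\frac\zeta\delta+\frac{\sqrt\epsilon}{d_0^3}\right)\Vert f\Vert_{H^2}^2 .
\end{equation}

For an outgoing pass $\Pi$, let $I^-$ be the interval from the beginning of $B^-$ to the end of $\Pi$. Let $I^+$ be the interval which starts at $\tau^-$ and ends with $B^+$ if $\Pi$ is returning, and which ends when $v$ reaches $v_\epsilon$ otherwise. The intervals $I^-$ of different passes do not overlap, and neither do the intervals $I^+$. All the intervals $B^\pm$ are mutually non-overlapping. By \eqref{fast} and Lemmas~\ref{lem:pass} and \ref{lem:cap},
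\begin{equation}\label{lengths}
\vert\Pi\vert\leq\vert I^-\vert\leq C/E\leq C\sqrt\epsilon\leq d_0,\qquad\vert I^+\vert\leq CE/\kappa\ \text{ if $\Pi$ is returning.}
\end{equation}
Call $\Pi$ \emph{short} if it is returning and $\vert I^+\vert\leq d_0$, and \emph{long} otherwise. Put $\lambda^-:=e^-$. Put $\lambda^+:=\min(e^+,\kappa/E)$ for short passes and $\lambda^+:=\kappa/E$ for long ones. Lemma~\ref{lem:pass} gives
\begin{equation}\label{split}
\int_\Pi e^2f^2\leq C(\lambda^-)^2\int_\Pi f^2+C(\lambda^+)^2\int_\Pi f^2 .
\end{equation}

We begin with the second term for long passes. These passes satisfy
\begin{equation}\label{long}
\lambda^+\leq C/d_0,\qquad\vert\Pi\vert\leq C\sqrt\epsilon\,d_0^{-1}\min(\vert I^+\vert,1).
\end{equation}
For returning passes this follows from \eqref{lengths} and $\vert I^+\vert>d_0$. For the others, Lemma~\ref{lem:potential}(ii) gives $E^2\geq V(v_\epsilon)\geq\kappa^2/C$, and $\dot v\leq E$ gives $\vert I^+\vert\geq\eta/(\epsilon E)$. So \eqref{long} holds again. The initial part of $I^+$ of length $\min(\vert I^+\vert,1)$ contains $\Pi$, whence
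\[
\min(\vert I^+\vert,1)\,\sup_\Pi f^2\leq2\int_{I^+}\left(f^2+(f')^2\right).
\]
Summing up, we get
\begin{equation}\label{longsum}
\sum_{\Pi\text{ long}}(\lambda^+)^2\int_\Pi f^2\leq C\sqrt\epsilon\,d_0^{-3}\Vert f\Vert_{H^2}^2 .
\end{equation}

Each remaining term in \eqref{split} comes with a triple $(\lambda,I,B)$. This is $(\lambda^-,I^-,B^-)$ for an arbitrary pass, or $(\lambda^+,I^+,B^+)$ for a short one. By \eqref{lengths} and Lemmas~\ref{lem:pass} and \ref{lem:cap}, every triple satisfies
\begin{gather*}
\Pi\cup B\subset I,\qquad\vert I\vert\leq d_0,\qquad\lambda\vert I\vert\leq C,\qquad\vert\Pi\vert\leq C\vert B\vert/\delta,\\
\lambda^2\leq C\delta^2\Ric(Y,Y)\ \text{ on }B.
\end{gather*}
For $\tau\in B$, Taylor's formula gives
\[
\sup_If^2\leq3f(\tau)^2+3\vert I\vert^2f'(\tau)^2+\vert I\vert^3\int_I(f'')^2 .
\]
We average over $B$ and multiply by $\lambda^2\vert\Pi\vert$ to obtain
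\[
\lambda^2\int_\Pi f^2\leq\frac C\delta\int_B\left(\lambda^2f^2+\lambda^2\vert I\vert^2(f')^2\right)+C\sqrt\epsilon\int_I(f'')^2 .
\]
The function $\sum\lambda^2\vert I\vert^2\mathbf 1_B$, summed over all triples, is bounded by $C$ almost everywhere. Since $K_\zeta\vert I\vert^2\leq1$, Lemma~\ref{lem:interpolation} yields
\[
\sum\int_B\lambda^2\vert I\vert^2(f')^2\leq\sum\int_B\lambda^2f^2+C\zeta\Vert f\Vert_{H^2}^2 .
\]
Finally, $\sum\int_B\lambda^2f^2\leq C\delta^2\mathcal R$. Together with \eqref{split} and \eqref{longsum}, these estimates prove \eqref{claim}.

The same bound holds for ingoing passes. Lemma~\ref{lem:metric} now gives
\[
\int\Ric(Y,Y)f^2\,\drm\tau\geq(1-C\delta)\,\mathcal R-C\left(\frac\zeta\delta+\frac{\sqrt\epsilon}{d_0^3}\right)\Vert f\Vert_{H^2}^2 .
\]
Fix $\delta$ so small that $C\delta\leq1$. This determines the core, which we take as $M_0$, and an upper bound $\Lambda_0>0$ for the scalar curvature. Let $m\geq2$ and $Q_0,Q_m>0$ be given. By Plancherel's theorem, $\Vert f\Vert_{H^2}^2\leq3(\Vert f\Vert_2^2+\Vert f^{(m)}\Vert_2^2)$. Choosing first $\zeta$ and then $\epsilon$ small enough, we obtain \eqref{QNEI} for $g(\dot\gamma,Y)=-1$, and by homogeneity for all $Y$. None of these choices depends on $\gamma$, $Y$, or $f$.

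Multiplying $g$ by a constant $\alpha^2$ replaces $(\Lambda_0,Q_0,Q_m)$ by $(\alpha^{-2}\Lambda_0,\alpha^{-2}Q_0,\alpha^{2m-2}Q_m)$. As $Q_0$ and $Q_m$ were arbitrary, one fixed rescaling achieves $\Scal\leq\Lambda$. Lemmas~\ref{lem:metric} and \ref{lem:trace} give the remaining assertions.
\end{proof}

\begin{thebibliography}{GKOS25}

\bibitem[BGG26]{BGG26}
S.~Burgos, L.~Garc\'ia-Heveling, and M.~Graf.
\newblock On the affine parametrization of null geodesics in low regularity.
\newblock 2026. arXiv:2608.24609.

\bibitem[Bor87]{Bor87}
A.~Borde.
\newblock Geodesic focusing, energy conditions and singularities.
\newblock {\em Class. Quantum Grav.}, 4:343--356, 1987.

\bibitem[DS07]{DS07}
T.~Damour and S.~N. Solodukhin.
\newblock Wormholes as black hole foils.
\newblock {\em Phys. Rev. D}, 76:024016, 2007.

\bibitem[EGJ65]{EGJ65}
H.~Epstein, V.~Glaser, and A.~Jaffe.
\newblock Nonpositivity of the energy density in quantized field theories.
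\newblock {\em Nuovo Cimento}, 36:1016--1022, 1965.

\bibitem[EN26]{EN26}
N.~Engelhardt and I.~Nagar.
\newblock A quantum singularity theorem for the evaporating black hole.
\newblock 2026. arXiv:2605.05326.

\bibitem[FF21]{FF21}
J.~R. Fliss and B.~Freivogel.
\newblock Semi-local bounds on null energy in QFT.
\newblock 2021. arXiv:2108.06068.

\bibitem[FFK23]{FFK23}
J.~R. Fliss, B.~Freivogel, and E.-A. Kontou.
\newblock The double smeared null energy condition.
\newblock {\em SciPost Phys.}, 14:024, 2023. Equation numbers refer to arXiv:2111.05772v1.

\bibitem[FG11]{FG11}
C.~J. Fewster and G.~J. Galloway.
\newblock Singularity theorems from weakened energy conditions.
\newblock {\em Class. Quantum Grav.}, 28:125009, 2011.

\bibitem[FK20]{FK20}
C.~J. Fewster and E.-A. Kontou.
\newblock A new derivation of singularity theorems with weakened energy hypotheses.
\newblock {\em Class. Quantum Grav.}, 37:065010, 2020.

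\bibitem[FK22]{FK22}
C.~J. Fewster and E.-A. Kontou.
\newblock A semiclassical singularity theorem.
\newblock {\em Class. Quantum Grav.}, 39:075028, 2022.

\bibitem[FKK22]{FKK22}
B.~Freivogel, E.-A. Kontou, and D.~Krommydas.
\newblock The return of the singularities: applications of the smeared null energy condition.
\newblock {\em SciPost Phys.}, 13:001, 2022.

\bibitem[Fli26]{Fli26}
J.~R. Fliss.
\newblock Modave lectures on energy conditions in quantum field theory and semi-classical gravity.
\newblock 2026. arXiv:2605.18964.

\bibitem[For78]{For78}
L.~H. Ford.
\newblock Quantum coherence effects and the second law of thermodynamics.
\newblock {\em Proc. Roy. Soc. London A}, 364:227--236, 1978.

\bibitem[FoR96]{FoR96}
L.~H. Ford and T.~A. Roman.
\newblock Quantum field theory constrains traversable wormhole geometries.
\newblock {\em Phys. Rev. D}, 53:5496--5507, 1996.

\bibitem[FR03]{FR03}
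C.~J. Fewster and T.~A. Roman.
\newblock Null energy conditions in quantum field theory.
\newblock {\em Phys. Rev. D}, 67:044003, 2003. Erratum: 80:069903, 2009.

\bibitem[FrK18]{FrK18}
B.~Freivogel and D.~Krommydas.
\newblock The smeared null energy condition.
\newblock {\em JHEP}, 12:067, 2018.

\bibitem[GKOS25]{GKOS25}
M.~Graf, E.-A. Kontou, A.~Ohanyan, and Y.~Schinnerl.
\newblock Hawking-type singularity theorems for worldvolume energy inequalities.
\newblock {\em Ann. Henri Poincar\'e}, 26, 2025. arXiv:2209.04347.

\bibitem[Haw66]{Haw66}
S.~W. Hawking.
\newblock The occurrence of singularities in cosmology.
\newblock {\em Proc. Roy. Soc. London A}, 294:511--521, 1966.

\bibitem[KFK21]{KFK21}
E.-A. Kontou, B.~Freivogel, and D.~Krommydas.
\newblock A singularity theorem for evaporating black holes.
\newblock 2021. arXiv:2110.11922.

\bibitem[ONe83]{ONe83}
B.~O'Neill.
\newblock {\em Semi-Riemannian Geometry with Applications to Relativity}.
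\newblock Academic Press, 1983.

\bibitem[Pen65]{Pen65}
R.~Penrose.
\newblock Gravitational collapse and space-time singularities.
\newblock {\em Phys. Rev. Lett.}, 14:57--59, 1965.

\bibitem[Pre26]{Pre26}
Proof of Bartnik's cosmological splitting conjecture.
\newblock Preprint, 2026. arXiv:2612.21104.

\bibitem[Rom88]{Rom88}
T.~A. Roman.
\newblock On the ``averaged weak energy condition'' and Penrose's singularity theorem.
\newblock {\em Phys. Rev. D}, 37:546--548, 1988.

\bibitem[Tip78]{Tip78}
F.~J. Tipler.
\newblock Energy conditions and spacetime singularities.
\newblock {\em Phys. Rev. D}, 17:2521--2528, 1978.

\bibitem[Wal13]{Wal13}
A.~C. Wall.
\newblock The generalized second law implies a quantum singularity theorem.
\newblock {\em Class. Quantum Grav.}, 30:165003, 2013.

\end{thebibliography}

\end{document}
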